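# Fully dynamic directed densest subgraph by packing edges into small bins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Quanrud showed that a (1−ε)-approximate directed densest subgraph can be maintained under edge insertions and deletions in Õ(log³n/ε⁵) amortized and Õ(log⁴n/ε⁷) worst-case time per update. We give a short, self-contained proof, which also removes the hidden log log factors. The idea is to split each vertex into bins of capacity O(log n/ε²). The data structure then consists of two four-step procedures and two invariants, and the same structure serves at all densities.

## 1. Introduction

Let G = (V,E) be a directed graph on n ≥ 2 vertices, without parallel edges. For nonempty S,T ⊆ V, let E(S,T) be the set of edges from S to T. Following Kannan and Vinay [KV], define

$$\rho(S,T)=\frac{|E(S,T)|}{\sqrt{|S||T|}},\qquad \rho^*=\max_{S,T}\rho(S,T).$$

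The graph starts with no edges and undergoes edge insertions and deletions. We work on a RAM with words of O(log(n/ε)) bits.

**Theorem.** For 0 < ε ≤ 1/4, a deterministic algorithm maintains a pair (S,T) and an estimate σ with

$$(1-3\varepsilon)\rho^*\le\sigma\le\rho(S,T).$$

It takes O(log³n/ε⁵) amortized time and O(log⁴n/ε⁷) worst-case time per update. The pair can be listed in O(|S|+|T|) time.

### Previous results

Sawlani and Wang [SW] gave the first fully dynamic (1−ε)-approximation, with worst-case update time O(log⁵n/ε⁷). See [LQ, §2.1] for a caveat about their vertex-weighted analysis.

The best bounds I know for directed graphs are those of Li and Quanrud [LQ, Theorem 1.1]. They are the bounds above, up to log log factors. The abstract of [LQ] has ε⁻⁶ in the amortized bound and its theorem has ε⁻⁵. We prove the stronger version.

Their proof extends the undirected algorithm of Chekuri and Quanrud [CQ]. For undirected graphs, Chekuri et al. [C+] obtain O(ε⁻⁶ log³n log ρ) worst-case time, where ρ is the maximum density. De Man et al. [DDGW] obtain O(ε⁻⁵ log n) amortized time. I know of no other proof of the directed theorem.

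### What is new

The algorithms of [SW, CQ, C+, LQ] assign each edge to an endpoint and keep the loads locally balanced. A heavily loaded vertex cannot inspect all of its edges when its load changes. It refreshes a few at a time, and one must prove that the others never become too stale.

In [LQ] this takes a calculus of geometric levels, two arguments that stale labels are refreshed in time, a case analysis of the ways labels change, and credit schemes for insertions and deletions. The resulting guarantee has an additive error. Removing that error within the stated time takes a second, thresholded data structure.

We instead give each vertex many small bins. **An update changes the size of at most one bin, and we can afford to inspect that whole bin.** No refresh schedule is needed, and the invariants can be checked one step at a time. A vertex weight is just a number of bins. High and low densities differ only in the numbers of bins and edge copies. This construction, in Section 2, is the new ingredient.

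### What is borrowed

The displacement chains follow Kopelowitz, Krauthgamer, Porat and Solomon [KKPS], and our tags are a two-valued version of the labels of [CQ]. Copying edges, guessing the density and setting aside overflowing edges come from [SW]. The growth argument for level sets appears in all three papers.

The reduction to a weighted bipartite graph is from [Cha, KS, SW], and the factor in identity (1) below also appears in [M+]. The observation that an optimal pair has |E(S,T)| ≥ |S| is from [LQ]. Everything we use is proved here.

## 2. The bins

Consider a loopless undirected multigraph with fixed positive integer vertex weights w. For a vertex set U, let w(U) be its total weight and m(U) the number of edges with both ends in U.

**Lemma.** Let H ≥ 2 be an integer. Starting from no edges, one can maintain a level ℓ(v) ∈ {0,…,H} for each vertex, in O(H) amortized and O(H²) worst-case time per edge insertion or deletion, such that the following hold. Write Uᵢ = {v : ℓ(v) ≥ i}, and let M be the largest level.

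- **(a)** m(Uᵢ₋₂) ≥ i·w(Uᵢ) for 2 ≤ i ≤ H.
- **(b)** M ≥ min{H, m(U)/w(U)} − 2 for every nonempty U.

Each update changes the level of at most one vertex. An edge to be deleted is given by a pointer.

**Proof.** Vertex v owns w(v) *bins*, each holding at most H edges. Every edge is stored either in a bin of one of its endpoints or in a common *pool*. Let ℓ(v) be the size of the smallest bin of v. For an edge e = uv, put ℓ(e) = min{ℓ(u), ℓ(v)}.

Each stored edge carries an integer *tag* τ(e). We maintain two invariants.

- **(I1)** τ(e) ≤ ℓ(e).
- **(I2)** An edge in a bin B has tag |B|−2 or |B|−1. An edge in the pool has tag H.

*The invariants imply (a) and (b).* The vertices of Uᵢ own w(Uᵢ) bins, each containing at least i edges. Each such edge has ℓ(e) ≥ τ(e) ≥ i−2, so both of its ends lie in Uᵢ₋₂. This proves (a).

If the pool is nonempty, then M = H and (b) holds. Otherwise every edge inside U lies in a bin owned by a vertex of U. Tags are at most M, so bins have size at most M+2. Hence m(U) ≤ (M+2)w(U), which proves (b).

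**Insert(e).**

1. Let s = ℓ(e). If s = H, put e in the pool with tag H and stop.
2. Choose a bin B of size s at an endpoint of e.
3. While B contains an edge f with tag s−2:
   - If ℓ(f) ≥ s−1, *promote* f by setting τ(f) = s−1.
   - Otherwise, take f out of B, put e in its place with tag s−1, and restart at step 1 with f in the role of e.
4. Add e to B with tag s−1.

Step 3 changes no bin size, and hence no level. Each tag it assigns equals |B|−1 and is at most the level of its edge. So it preserves both invariants.

After step 4, the bin B has size s+1 ≤ H and all its tags equal s−1, so (I2) holds. No level has decreased, so (I1) holds.

A restart occurs only when ℓ(f) ≤ s−2. Thus s decreases at each restart, and there are at most H restarts.

**Delete(e).** First replace e by a *hole*, an untagged placeholder that counts toward the size of its bin.

1. If the hole is in the pool, discard it and stop.
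2. Let B be the bin containing the hole, v its owner, and s = |B|.
3. If some edge f incident to v has tag s, exchange f with the hole, set τ(f) = s−1, and restart at step 1.
4. Discard the hole and set all tags in B to s−2.

Step 3 changes no bin size and lowers the tag of f to |B|−1, so it preserves both invariants. By (I2), the edge f came from the pool or from a bin larger than B. So there are at most H restarts.

Step 4 leaves B with size s−1 and all tags s−2, so (I2) holds. It raises no tag. The only level that can change is ℓ(v), which becomes min{ℓ(v), s−1}. Every edge incident to v had tag at most ℓ(v) ≤ s, and step 3 found none with tag s. So (I1) still holds.

*Implementation.* All lists are doubly linked, and each edge points to its bin and its list entries.

- Each bin keeps its edges in two lists, by parity of tag.
- Each vertex keeps its incident edges in an array of lists indexed by tag.
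- Each vertex keeps its nonempty bins in an array of lists indexed by size, and only counts its empty bins.

Finding B or f, moving an edge, and changing a tag now take O(1) time each. Only step 4 of either procedure changes a bin size. It changes the level of that bin's owner by at most one, so the new level is found in O(1) time.

*Running time.* An update costs O(H), plus O(1) per promotion. Each run of the while loop makes at most H promotions, so the worst-case time is O(H²).

Call an edge in a bin B *low* if its tag is |B|−2. Each promotion reduces the number of low edges by one. Only step 4 of Insert creates low edges. It runs at most once per insertion and creates at most H of them. So the total number of promotions is at most H times the number of insertions, and the amortized time is O(H). ∎

## 3. Proof of the theorem

Set

$$R=\lceil \varepsilon^{-1}\ln(2n^2)\rceil,\qquad H=\lceil 4R/\varepsilon\rceil=O(\varepsilon^{-2}\log n),\qquad Q=\lceil\varepsilon^{-1/2}\rceil .$$

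### The instances

For positive integers k, x, y, the *instance* (k,x,y) is the following bipartite multigraph. Each vertex of G has a left copy of weight x and a right copy of weight y. Each edge (u,v) of G gives k parallel edges between the left copy of u and the right copy of v.

A vertex set U of the instance corresponds to a pair (S,T), namely its left and right parts. Put c = 2√(xy)/k. If S and T are nonempty, then

$$c\,\frac{m(U)}{w(U)}=\rho(S,T)\cdot\frac{2\sqrt{ab}}{a+b},\qquad\text{where } a=x|S|,\quad b=y|T|. \tag{1}$$

The last factor equals 1 − (√a−√b)²/(a+b). So it is always at most 1. When b ≤ a ≤ (1+1/Q)b, it is at least 1 − 1/Q² ≥ 1−ε.

Let Γ be the set of integers j·2ʰ ≤ Qn, where j and h are integers with Q ≤ j < 2Q and h ≥ 0. Then |Γ| = O(Q log n). Every real z ∈ [Q,Qn] rounds down to some q ∈ Γ with q ≤ z ≤ (1+1/Q)q.

For each q ∈ Γ and each power of two λ ∈ [1/n, 2QH], put k = max{1,λ} and take the two instances

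$$(k,\;kQ/\lambda,\;kq/\lambda)\qquad\text{and}\qquad(k,\;kq/\lambda,\;kQ/\lambda).$$

The weights are integers because k/λ is. Informally, q guesses the shape of the optimal pair and λ rescales its density to about H. We scale up by copying edges and scale down by adding bins.

### The algorithm

Run the Lemma on every instance. After each update of G, consider every instance and every i with 2 ≤ i ≤ H and Uᵢ ≠ ∅, and compute the *score*

$$c\cdot i\cdot\frac{w(U_i)}{w(U_{i-2})}.$$

Output the largest score σ, together with the pair corresponding to its set Uᵢ₋₂. If G has no edges, output σ = 0 and any pair.

### The output pair has density at least σ

By (a), m(Uᵢ₋₂) ≥ i·w(Uᵢ) > 0. So both parts of Uᵢ₋₂ are nonempty, and σ ≤ c·m(Uᵢ₋₂)/w(Uᵢ₋₂). By (1), this is at most the density of the output pair.

### Some score is at least (1−3ε)ρ*

Suppose G has an edge, and let (S,T) be an optimal pair. The family of instances is symmetric in left and right, so we may assume |S| ≥ |T|. Round Q|S|/|T| down to q ∈ Γ, so that

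$$q|T|\le Q|S|\le(1+1/Q)\,q|T|. \tag{2}$$

Every vertex of S has an edge to T, since otherwise removing it would increase the density. Hence |S| ≤ |E(S,T)| ≤ n|S|. With (2), this gives

$$d:=\frac{|E(S,T)|}{Q|S|+q|T|}\in\Big[\frac1{2Q},\;n\Big].$$

Let λ be the power of two for which D := λd lies in (H/2, H]. Then λ ∈ [1/n, 2QH], so we maintain the instance (k,x,y) = (k, kQ/λ, kq/λ).

In this instance, the set U corresponding to (S,T) has m(U)/w(U) = D. By (1) and (2),

$$cD\ge(1-\varepsilon)\rho^*.$$

By (b), the largest level M of this instance is at least D−2. Consider the R indices i = M, M−2, …, M−2R+2. Since 2R ≤ εH/2 < εD, each of them satisfies

$$i\ge D-2R\ge(1-\varepsilon)D\ge2.$$

Each therefore has a score. The product of their ratios w(Uᵢ)/w(Uᵢ₋₂) telescopes. Using x ≤ y ≤ nx, it equals

$$\frac{w(U_M)}{w(U_{M-2R})}\ge\frac{x}{n(x+y)}\ge\frac1{2n^2}\ge\exp(-\varepsilon R).$$

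So one of these R ratios is at least exp(−ε) ≥ 1−ε. The corresponding score is at least

$$(1-\varepsilon)^2\,cD\ge(1-\varepsilon)^3\rho^*\ge(1-3\varepsilon)\rho^*.$$

### Running time

An update of G causes k updates in the instance (k,x,y). For fixed q, the values λ < 1 contribute at most log₂n to the sum of the k's. The values λ ≥ 1 contribute a geometric series with sum at most 4QH. So the total number of updates over all instances is

$$K\le 2|\Gamma|\,(\log_2 n+4QH)=O(Q^2H\log n)=O(\log^2 n/\varepsilon^3).$$

One balanced search tree on E locates the list of copies of an edge in O(log n) time. By the Lemma, the K updates take

$$O(KH)=O(\log^3n/\varepsilon^5)\ \text{ amortized time},\qquad O(KH^2)=O(\log^4n/\varepsilon^7)\ \text{ worst-case time}.$$

For each instance and each level, we keep a list of the vertices at that level and their total weight. This adds O(1) time per instance update, since at most one vertex changes level.

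Suffix sums give all the scores of an instance in O(H) time, and there are at most K instances. Scores are stored and compared through their squares, which are ratios of O(log(n/ε))-bit integers. Finally, in O(H) time we collect pointers to the nonempty lists that make up the winning set. The output pair can then be listed in constant time per vertex. ∎

**Space.** The structure takes n·poly(log n, 1/ε) time and space to initialize, and O(K) further words per edge. This exceeds the space in [LQ] by a poly(log n, 1/ε) factor: they use linear space for each of their O(log n/ε) instances. Their Theorem 1.1 itself states no space bound.
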